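\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Liou}{Liou}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\G}{\Gamma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Ruelle zeta function at zero, surfaces with cusps]
{Ruelle zeta functions and Poincar\'e series at zero for negatively
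curved surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ruelle zeta function $R(s)$ of a surface of variable
negative curvature with genus $g$ and $\kappa$ hyperbolic cusps,
together with the matrix $L(s)$ of Poincar\'e series over the
geodesics which run from cusp to cusp. We prove that $R(s)\det L(s)$
has order exactly $2g-2$ at $s=0$, and that every entry of
$L(s)^{-1}$ takes the value $-1/\chi$ there, where $\chi$ is the
Euler characteristic. These are the counterparts for surfaces with
cusps of theorems of Dyatlov--Zworski and Dang--Rivi\`ere. It follows
that $R(s)$ vanishes to order $2g-2$ if there is one cusp. In general
its order is at least $2g-3+\kappa$ and is not determined by the
topology.
\end{abstract}

\maketitle

\section{Introduction}\label{s0}

The functional equation of the Selberg zeta function shows that the
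Ruelle zeta function of a closed hyperbolic surface of genus $g$
vanishes at the origin to order $2g-2$ (see \cite{F}). In \cite{DZ},
Dyatlov and Zworski proved that the order is the same for every metric
of negative curvature. Hadfield \cite{Ha} found the order for surfaces
with convex boundary. A second topological quantity was discovered at
the origin by Dang and Rivi\`ere \cite{DR}: the Poincar\'e series of
the geodesic arcs between two distinct points takes the value
$1/\chi$. This was carried over to surfaces with boundary in \cite{C}.

These results concern flows with compact trapped set, and it is
natural to ask what replaces them when the surface has cusps. In
constant curvature the order was computed by Teo \cite{T} from the
functional equation. It equals $2g-2+\kappa-n_0$, where $\kappa$ is
the number of cusps and $n_0$ is the order at $0$ of the scattering
determinant of the Laplacian. In variable curvature, Guedes
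Bonthonneau and Weich \cite{BW} continued the resolvent of the
geodesic flow and left the zeta function open. To our knowledge
neither its order at zero nor the form of the answer has been known.
There are two difficulties. First, the trace formula no longer ties
the Laplacian to the closed geodesics, so a dynamical substitute for
$n_0$ is needed. Second, the number of turns which a geodesic makes
around a cusp has infinite variance. We shall see that the order is
governed by a variance, and its positivity is only available for
cohomology classes which vanish on the cusps.

We overcome both difficulties by treating the closed geodesics
together with the geodesics from cusp to cusp. We use a transfer
operator on the circle at infinity and border it by finitely many rows
and columns attached to the cusps. The bordering removes exactly the
classes of infinite variance, and the remaining computation reduces to
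finite identities on an ideal triangulation.

We now give the precise statements. Let $X$ be a connected oriented
complete smooth surface of negative curvature which is the union of a
compact set and $\kappa\geq1$ cusps
\[
(\mathbb R/\mathbb Z)_x\times[y_0,\infty)_y,\qquad
ds^2=\frac{dx^2+dy^2}{y^2}.
\]
Let $g$ be its genus and $\chi=2-2g-\kappa<0$. A geodesic $c$ which
comes from one cusp and goes to another, or to the same one, has a
\emph{sojourn time} $\tau(c)$. This is the length of $c$ between the
heights $y=Y$ at its two ends, minus $2\log Y$, for any large $Y$. For
$\Re(s)\gg0$ we put
\[
R(s)=\prod_{\gamma}\big(1-e^{-s\,l(\gamma)}\big),\qquad
L_{ij}(s)=\sum_{c}e^{-s\,\tau(c)} .
\]
Here $\gamma$ runs over the oriented primitive closed geodesics,
$l(\gamma)$ is the length, and $c$ runs over the oriented geodesics
from the $i$-th to the $j$-th cusp. The matrix $L(s)=(L_{ij}(s))$ is
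symmetric. Series of this kind were studied in \cite{Gu}, \cite{B}. In
constant curvature the scattering matrix is
$\sqrt\pi\,\G(s-\frac12)\G(s)^{-1}L(s)$.

\begin{thm}\label{t:order}
There is $\delta>0$ such that $R(s)$ and $L(s)$ extend meromorphically
to $\Re(s)>-\delta$. The function $\det L(s)$ is not identically zero,
and
\[
\ord_{s=0}\big(R(s)\det L(s)\big)=2g-2 .
\]
\end{thm}

In constant curvature this is the formula of \cite{T} for the order.
The next theorem is the analogue of the result of \cite{DR}. Note that
it is the inverse matrix which has a topological value. When
$\kappa\geq2$, the matrix $L(s)$ itself has a pole at $0$.

\begin{thm}\label{t:value}
The matrix $L(s)^{-1}$ is holomorphic at $s=0$, and
\[
\big(L^{-1}\big)_{ij}(0)=-\frac1\chi\qquad\text{for all }\ i,j .
\]
\end{thm}

The two theorems together describe the Ruelle zeta function alone.

\begin{thm}\label{t:ruelle}
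If $\kappa=1$, then $\ord_{s=0}R(s)=2g-2$ and $L(0)=2g-1$. In general
\[
\ord_{s=0}R(s)\geq 2g-3+\kappa ,
\]
with equality if and only if the quadratic form $(L^{-1})'(0)$ is
nondegenerate on $\{m\in\mathbb R^\kappa:\sum m_j=0\}$. There are two
spheres with four cusps for which the orders are $1$ and $2$.
\end{thm}

Thus the theorem of Dyatlov and Zworski survives with one cusp, and
the length spectrum then determines the genus. With several cusps it
holds only in the corrected form of Theorem \ref{t:order}. We do not
decide whether equality in Theorem \ref{t:ruelle} holds for generic
metrics.

Dyatlov and Zworski remark in \cite{DZ} that the Markov methods which
Morita \cite{Mo} used for open billiards might apply to surfaces,
because of the regularity of the stable foliation. Our proof is of
this kind. The coding is that of Series \cite{S}, the continuation by
Hurwitz zeta functions is due to Mayer \cite{M}, and the three-term
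relation of Section \ref{s4} is modelled on that of Lewis and Zagier
\cite{LZ}.

In Section \ref{s1} we study the smooth structure of the circle at
infinity, in particular near a cusp. Section \ref{s2} contains the
coding. In Section \ref{s3} we express $R(s)$ and $L(s)$ by transfer
operators and continue them. In Section \ref{s4} we find all solutions
of the adjoint equation at $s=0$. Theorem \ref{t:order} is proved in
Section \ref{s5}, and Theorems \ref{t:value} and \ref{t:ruelle} in
Sections \ref{s6} and \ref{s7}.

\section{The circle at infinity}\label{s1}

The curvature of $X$ satisfies $-k_1^2\leq K\leq-k_0^2<0$, and all its
derivatives are bounded. Write $X=\G\backslash\widetilde X$, and let
$\bS$ be the oriented circle at infinity of the universal cover
$\widetilde X$. We denote by $[q,r]$ the closed arc which runs from
$q$ to $r$ in the positive direction. Let $\cP\subset\bS$ be the set
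of parabolic fixed points, and $[p]\in\{1,\dots,\kappa\}$ the cusp of
$p\in\cP$.

Each $p\in\cP$ is the center of a horoball $H_p$ isometric to
$\{y\geq y_0\}$. Let $B_p$ be the Busemann function which equals
$-\log y$ on $H_p$. For $\xi\neq p$, let $x_p(\xi)$ be the abscissa in
$H_p$ of the geodesic from $p$ to $\xi$. Then $x_p$ is an increasing
coordinate on $\bS\setminus\{p\}$, defined up to an additive constant,
and the stabilizer $\G_p$ acts on it by integer translations. For
distinct $p,q\in\cP$, the sojourn time $\tau(p,q)$ is the constant
value of $B_p+B_q$ on the geodesic from $p$ to $q$. We put
\[
\beta_{p,q}(\xi)=\lim_{z\to\xi}\big(B_q(z)-B_p(z)\big),\qquad
\xi\neq p,q,
\]
the limit being taken along a ray. Then
\begin{equation}\label{e:cocycle}
\beta_{p,q}+\beta_{q,r}=\beta_{p,r},\qquad
\beta_{p,q}(r)=\tau(q,r)-\tau(p,r)\quad\text{for }r\in\cP .
\end{equation}

The next lemma goes back to Hopf \cite{Ho}; see \cite{HK} for closed
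surfaces. We include the proof because $X$ is not compact.

\begin{lem}\label{l:reg}
For some $\alpha\in(0,1)$ there is a $\G$-invariant $C^{1+\alpha}$
structure on $\bS$ for which the map sending an oriented geodesic to
its pair of endpoints is a $C^{1+\alpha}$ diffeomorphism onto its
image. Each $x_p$ is a chart.
\end{lem}

\begin{proof}
For a unit vector $v$, let $j(t)$ be the stable solution of $j''+Kj=0$
along its geodesic with $j(0)=1$, and let $r(v)=j'(0)$. Let $j_T$ be
the solution with $j_T(0)=1$ and $j_T'(T)=-k_0j_T(T)$, and let
$r_T(v)=j_T'(0)$, which is smooth in $v$. By the Riccati equation,
$j'/j$ and $j_T'/j_T$ lie in $[-k_1,-k_0]$ on $[0,T]$, and they differ
by $O(e^{-2k_0(T-t)})$. Let $Z$ belong to an orthonormal frame of the
unit tangent bundle, and let $J_Z$ be its Jacobi field. The Wronskian
of $j_T$ and $Zj_T$ vanishes at $T$, so
\[
Zr_T=\int_0^T j_T(t)^2\,dK(J_Z(t))\,dt .
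\]
A second solution of the Jacobi equation is
$j(t)\int_0^tj^{-2}=O(1/j(t))$. Hence $|J_Z|\leq C/j$, and the
integrand is $O(e^{-k_0t})$. Letting $T\to\infty$, we see that $r$ is
$C^1$ with bounded derivative $Zr=\int_0^\infty j^2\,dK(J_Z)\,dt$.
Now $\log j(t)$ is the integral of $r$ along the orbit, so the last
integrand is Lipschitz in $v$ with constant $Ce^{Ct}$. Interpolating
with the bound $Ce^{-k_0t}$ shows that $Zr$ is H\"older continuous.

The function $r$ is the slope of the stable direction. Therefore, on
the surface of oriented geodesics, the geodesics with a given forward
endpoint form the integral curves of a $C^{1+\alpha}$ line field. Its
transversals give the charts of $\bS$. Reversing the orientation gives
a second line field, transverse to the first. The geodesics issuing
from $p$ form an integral curve of the second field, and $x_p$ is a
smooth parameter on this curve.
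\end{proof}

Let $\Liou$ be the Liouville measure on pairs of endpoints. We
normalize it so that it is $2\,du\,dv/(u-v)^2$ for the hyperbolic
plane. By Lemma \ref{l:reg} it has a positive $C^\alpha$ density in
any charts. We use Otal's identification of the cross ratio with the
Liouville measure \cite{O}, a consequence of Crofton's formula. It
says the following. Let $I$ be an arc in one component of
$\bS\setminus\{p,q\}$, and let $I'$ be the other component. Then, as
$\xi$ moves through $I$ in the direction from $q$ to $p$,
\begin{equation}\label{e:otal}
\beta_{p,q}(\xi)\quad\text{increases by}\quad\Liou(I'\times I).
\end{equation}
In particular $\beta_{p,q}$ is $C^{1+\alpha}$.

We write $O_\alpha(\cdot)$ and $O_{1+\alpha}(\cdot)$ for bounds on the
$C^\alpha$ and $C^{1+\alpha}$ norms over the unit interval, or unit
square, around the point in question.

\begin{lem}\label{l:cusp}
After decreasing $\alpha$, the following holds for distinct
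$p,q\in\cP$. Put $x=x_p-x_p(q)$ and $t=x_q-x_q(p)$. There is $A>0$
such that, as $|x|\to\infty$,
\begin{gather*}
t=-\frac Ax+O(x^{-2}),\qquad
\frac{dt}{dx}=\frac A{x^2}\big(1+O_\alpha(|x|^{-\alpha})\big),\\
\beta_{p,q}=\tau(p,q)+2\log|x|+O(x^{-2}),\qquad
\frac{d\beta_{p,q}}{dx}=\frac2x+O_\alpha(|x|^{-1-\alpha}).
\end{gather*}
\end{lem}

\begin{proof}
Normalize $x_p(q)=0$. A geodesic which penetrates deep into $H_p$
agrees there with a semicircle from $u$ to $v$. Its exit vector is a
smooth function of $v$ and $e=1/(v-u)$, also at $e=0$. By Lemma
\ref{l:reg}, its true endpoints have the coordinates $\eta=Y(u,-e)$
and $\xi=Y(v,e)$, where $Y$ is $C^{1+\alpha}$ and
\[
Y(v+1,e)=Y(v,e)+1,\qquad Y(v,0)=v.
\]
So the map $(u,v)\mapsto(\eta,\xi)$ differs from the identity by
$O(e)$. Its differential is bounded in $C^\alpha$ and differs from the
identity by $O(|e|^\alpha)$, hence by $O_{\alpha/2}(|e|^{\alpha/2})$.
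Its image contains all pairs with $|\xi-\eta|$ large. For these pairs
the Liouville density is therefore
\[
2(\xi-\eta)^{-2}\big(1+O_{\alpha/2}(|\xi-\eta|^{-\alpha/2})\big).
\]
We replace $\alpha$ by $\alpha/2$. Integration over a half line and
\eqref{e:otal} give the formula for $d\beta_{p,q}/dx$.

Along the geodesics issuing from $q$, the parameters $u$ and $e$ are
smooth functions of $t$ near $t=0$. Both vanish at $t=0$, and
$de/dt\neq0$ by the transversality of the two line fields. Hence $t$
is a smooth function of $1/v$ with a simple zero. Together with
$x=Y(v,e)$ this gives the first line.

Finally, let $z_0=(0,y_0)$ and $z_1=(x,y_0)$. The broken geodesic
through $q,z_0,z_1,\xi$ has exterior angles $O(1/|x|)$. By comparison
with curvature $-k_0^2$, straightening an exterior angle $\vartheta$
shortens a long path by $O(\vartheta^2)$. We straighten first at $z_0$
and then at $z_1$, where the angle is still $O(1/|x|)$. This gives
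\[
\beta_{p,q}(\xi)=B_q(z_0)+d(z_0,z_1)-B_p(z_1)+O(x^{-2}).
\]
Here $B_q(z_0)=\tau(p,q)+\log y_0$, $B_p(z_1)=-\log y_0$, and
$d(z_0,z_1)=2\log(|x|/y_0)+O(x^{-2})$.
\end{proof}

\section{Coding by an ideal triangulation}\label{s2}

Fix a $\G$-invariant triangulation of $\widetilde X$ by ideal geodesic
triangles with vertex set $\cP$. Modulo $\G$ it has $2|\chi|$
triangles and $3|\chi|$ edges. The neighbours of a vertex $p$ form a
bi-infinite sequence, which consists of finitely many, say $n_p$,
orbits of $\G_p$.

A \emph{state} is an ordered triple $a=(p,q,q')$ of the vertices of a
triangle, and $q$ is its \emph{pivot}. Let $o$ be the third vertex of
the other triangle on the edge $pq$. When a state $a$ is understood,
the letters $p,q,q',o$ always have this meaning. Let $I_a$ be the arc
between $q$ and $q'$ which does not contain $p$. Let $I_a^-$ be the
arc between $p$ and $o$ which does not contain $q$. The \emph{sign}
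$\ep_a$ is $+1$ if $I_a=[q,q']$, and $-1$ otherwise.

List the neighbours of $q$ consecutively as $r_0=p,r_1=q',r_2,\dots$,
and those of $p$ as $w_0=q,w_1=o,w_2,\dots$. The \emph{children} and
the \emph{parents} of $a$ are
\[
b_k=(q,r_k,r_{k+1})\quad(k\geq1),\qquad
a_k=(w_{k+1},p,w_k)\quad(k\geq0).
\]
They all have sign $-\ep_a$, and $a$ is a child of $b$ exactly when
$b$ is a parent of $a$. The arcs $I_{b_k}$ tile $I_a\setminus\{q\}$,
and the arcs $I^-_{a_k}$ tile $I_a^-\setminus\{p\}$. We also put
$a^*=(q',q,r_2)$. This state has the same pivot and sign as $a$, and
its children are the $b_k$ with $k\geq2$.

A \emph{chain} of length $n$ is a sequence $\ba=(a^0,\dots,a^n)$ in
which each state is a child of the preceding one. It is \emph{closed}
if $a^n=\gamma a^0$ for some $\gamma\in\G$. Sums over all states or
all chains are taken modulo $\G$.

A geodesic with endpoints outside $\cP$ runs from $I_a^-$ to $I_a$
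exactly when it crosses the edges $op$, $pq$, $qq'$ in succession,
that is, when it stops turning around $p$ and starts turning around
$q$. The states for which this happens form a bi-infinite chain. For a
closed chain, $\gamma$ maps $I_{a^0}$ into itself and $\gamma^{-1}$
maps $I_{a^0}^-$ into itself, so $\gamma$ is hyperbolic and its axis
follows the chain. Every hyperbolic element arises in this way. Hence
closed chains correspond to oriented closed geodesics with a marked
state.

Given two states $a$ and $b$, choose $\gamma\in\G$ with attracting
fixed point inside $I_a$ and repelling fixed point inside $I_b^-$. For
large $k$ we have $\gamma^kI_b\subset I_a$ and
$I_a^-\subset\gamma^kI_b^-$, so there is a chain from $a$ to
$\gamma^kb$. Thus the coding is irreducible.

On $I_a$ we use the coordinate
\[
G_a=\ep_a\beta_{p,o},\qquad h_a=dG_a=\Liou(I_a^-\times d\xi)>0 .
\]
The tiling of $I_a^-$ gives $h_a=\sum_kh_{a_k}$ on $I_a$. By Lemma
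\ref{l:cusp} and $\G_p$-invariance, we have on $I_a$
\[
\log(h_{a_k}/h_a)=-2\log(1+k)+O_\alpha(1),\qquad
\beta_{p,w_{k+1}}=2\log(1+k)+O_{1+\alpha}(1).
\]
In particular $h_{a_k}/h_a\leq\theta$ for a constant $\theta<1$.

For a chain $\ba$, let $\sigma_\ba$ be the inclusion
$I_{a^n}\subset I_{a^0}$ written in these coordinates, and put
$|\ba|=\sup\sigma_\ba'$. Let $\beta_\ba$ be the function
$\beta_{p^n,p^0}$ on $I_{a^n}$, where $p^i$ is the first vertex of
$a^i$. It is the sum of the corresponding functions of the $n$ steps.
Summing the one-step estimates along the chain gives the usual
distortion bounds
\begin{equation}\label{e:dist}
\log\sigma_\ba'=\log|\ba|+O_\alpha(1),\quad
\beta_\ba'=O_\alpha(1),\quad |\ba|\leq\theta^n,\quad
\sum_{\text{length }n}|\ba|\leq C .
\end{equation}

For a closed chain, let $\xi_\ba$ be the attracting fixed point of
$\gamma$. Then $\beta_\ba(\xi_\ba)=l(\gamma)$. Moreover
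$\sigma_\ba'(\xi_\ba)$ is the inverse of the unstable multiplier of
the closed geodesic, so it lies between $e^{-k_1l(\gamma)}$ and
$e^{-k_0l(\gamma)}$. Every chain can be closed up by one of finitely
many chains. Therefore, for all chains,
\begin{equation}\label{e:compare}
C^{-1}\log|\ba|^{-1}-C\leq\beta_\ba\leq C\log|\ba|^{-1}+C .
\end{equation}
It follows that for $\Re(s)\gg0$ we have the absolutely convergent
expansion
\begin{equation}\label{e:logR}
-\log R(s)=\sum_{n\geq1}\frac1n\
\sum_{\ba\text{ closed, of length }n}e^{-s\beta_\ba(\xi_\ba)} .
\end{equation}

\section{Transfer operators and meromorphic extensions}\label{s3}

A \emph{section of weight $s$} over an arc $I$, or over $I=\bS$, is a
family of $C^{1+\alpha}$ functions $f^p$ on $I\setminus\{p\}$,
$p\in\cP$, such that $f^p=e^{-s\beta_{p,q}}f^q$. Sections of weight
$0$ are just functions. If $p\notin I$, then $f^p$ determines $f$, and
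we denote by $\one_p$ the section with $f^p=1$.

Let $q\in I\cap\cP$, $p\neq q$, and $x=x_q-x_q(p)$. Taylor's formula
for $f^p$ at $q$ and Lemma \ref{l:cusp} give, as $|x|\to\infty$,
\begin{equation}\label{e:exp}
f^q=|x|^{-2s}\Big(c_q(f)+\frac{c'_{q,p}(f)}x
+O_{1+\alpha}(|x|^{-1-\alpha})\Big).
\end{equation}
Here $c_q(f)=e^{-s\tau(p,q)}f^p(q)$, and $c'_{q,p}(f)$ is a nonzero
multiple of the derivative of $f^p$ at $q$. Moving the origin of $x$
shows that $c_q$ does not depend on $p$ and that
\begin{equation}\label{e:origin}
c'_{q,r}=c'_{q,p}-2s\,\big(x_q(r)-x_q(p)\big)\,c_q .
\end{equation}
At $s=0$ we write $c'_q$. It is a negative multiple of the value of
$df$ at $q$, so we may also apply it to $1$-forms.

Let $\cB$ be the space of $\G$-equivariant families $f=(f_a)$, where
$f_a$ is a section of weight $s$ over $I_a$. By $f_a\mapsto f_a^p$ we
identify it with a fixed finite sum of spaces $C^{1+\alpha}(I_a)$. Let
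$\cC$ be the space of equivariant families $\omega=(\omega_a)$ of
$C^\alpha$ one-forms on the arcs $I_a$, and put
$\int\omega=\sum_a\int_{I_a}\omega_a$. For $\Re(s)\gg0$ we define
\[
(\cL_sf)_a=\sum_{k\geq0}f_{a_k}\big|_{I_a},\qquad
(\cM_s\omega)_a=\sum_{k\geq0}e^{-s\beta_{p,w_{k+1}}}\,
\omega_{a_k}\big|_{I_a}.
\]
The second series converges for $\Re(s)>-\frac12$.

For $\ep=\pm$ we define $U^\ep:\bC^\kappa\to\cB$ and
$E^\ep,\Lambda^\ep:\cB\to\bC^\kappa$ as follows. The component
$(U^\ep m)_a$ is $m_{[p]}\one_p$ if $\ep_a=\ep$, and $0$ otherwise.
Further
\[
(E^\ep f)_j=\sum_{[q]=j,\ \ep_a=\ep}c_q(f_a),\qquad
(\Lambda^\ep f)_j=\frac\ep2\sum_{[q]=j,\ \ep_a=-\ep}c'_q(f_a),
\]
where $\Lambda^\ep$ is computed at $s=0$. We combine these into
$U=(U^+,U^-):\bC^{2\kappa}\to\cB$ and $\Lambda:\cB\to\bC^{2\kappa}$.
Both are independent of $s$, and $U$ is injective.

In the coordinate $x=x_p$, equivariance gives
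\[
(\cL_sf)_a^p(x)=\sum_{k=0}^{n_p-1}\sum_{l\geq0}f^p_{a_k}(x+\ep_al).
\]
We insert \eqref{e:exp}. The first two terms give the Hurwitz zeta
functions $\zeta(2s,\cdot)$ and $\zeta(2s+1,\cdot)$, and the remainder
is summable for $\Re(s)>-\alpha/2$. So $\cL_s$ is meromorphic in this
half plane, with poles of finite rank at $\frac12$ and $0$, and
\begin{equation}\label{e:pole}
\cL_s=\cH_s+s^{-1}U\Lambda,\qquad \cH_s\text{ holomorphic at }s=0 .
\end{equation}

We recall some facts from \cite{GS}. Let $A(s)$ be a meromorphic
family of operators with principal parts of finite rank, whose
constant Laurent coefficients are Fredholm of index zero. If $A(s)$ is
invertible at one point, then $A(s)^{-1}$ is a family of the same
kind. The trace of the principal part of $A'A^{-1}$ at $s_0$ is
$k/(s-s_0)$ for an integer $k=\ord_{s_0}A$. This order is additive for
products, and for matrices it is the order of the determinant. We also
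use the following criterion for a holomorphic family of Fredholm
operators of index zero.
\begin{itemize}
\item[($*$)] Suppose that every holomorphic family of functionals with
$D(s)A(s)=O(s^2)$ has $D(0)=0$. Then $A(s)^{-1}$ exists for small
$s\neq0$ and has at most a simple pole at $0$, and
$\ord_0A=\dim\{D:DA(0)=0\}$.
\end{itemize}

The next proposition is a variant of results of Haydn \cite{Hy} and
Ruelle \cite{R}, adapted to the divergent sums over the cusps.

\begin{prop}\label{p:cont}
There is $\delta>0$ such that $1-\cL_s$ and $1-\cM_s$ are families of
the above kind on $\Re(s)>-\delta$. The function $R(s)$ is meromorphic
there, and at every point
\[
\ord R=\ord(1-\cL_s)-\ord(1-\cM_s).
\]
\end{prop}

\begin{proof}
For a chain $\ba$ of length $n$, let
$\cL_\ba f=e^{-s\beta_\ba}f\circ\sigma_\ba$, regarded as an operator
from the summand of $a^0$ to that of $a^n$. For $\Re(s)\gg0$ we have
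$\cL^n=\sum\cL_\ba$ and $\cL'\cL^{n-1}=\sum\cL'_\ba$. Here $\cL'$ is
the derivative in $s$, and $\cL'_\ba$ is $\cL_\ba$ with the weight of
the last step differentiated. Let $W_\ba$ be the weight of $\cL'_\ba$.

Let $\Pi_\ba$ be the rank two operator which takes the first order
Taylor polynomial at a point of the image of $\sigma_\ba$. For a
closed chain we choose the point $\xi_\ba$. The Taylor remainder,
composed with $\sigma_\ba$, has $C^{1+\alpha}$ norm
$O(|\ba|^{1+\alpha})$. By \eqref{e:dist} and \eqref{e:compare} there
is $\delta\in(0,\alpha/2)$ such that, locally uniformly in
$\Re(s)>-\delta$,
\begin{equation}\label{e:small}
\|\cL_\ba(1-\Pi_\ba)\|+\|\cL'_\ba(1-\Pi_\ba)\|\leq C|\ba|^{1+\alpha/2}.
\end{equation}
The sum of the right side over the chains of length $n$ is
$O(\theta^{n\alpha/2})$.

The trace of $\cL'_\ba\Pi_\ba$ is $W_\ba(1+\sigma_\ba')$ evaluated at
$\xi_\ba$ if $\ba$ is closed, and $0$ otherwise. For $\cM$ we use
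Taylor polynomials of order zero. Then \eqref{e:small} holds again,
and the trace is $W_\ba\sigma_\ba'$. By \eqref{e:logR} and cyclic
symmetry,
\[
-R'/R=\Theta_\cL-\Theta_\cM,\qquad
\Theta_\cL=\sum_\ba\tr(\cL'_\ba\Pi_\ba),
\]
with $\Theta_\cM$ defined in the same way. We show that $\Theta_\cL$
is meromorphic, and that its principal parts are the traces of those
of $\cL'(1-\cL)^{-1}$. This and the same statement for $\cM$ prove the
proposition.

Fix a bounded convex open set $\Omega$ with closure in
$\Re(s)>-\delta$ which contains points of large real part. Let $\Pi_0$
take the first order Taylor polynomial of each $f_a$ at its pivot, and
put $\cL^\circ=\cL(1-\Pi_0)$. By \eqref{e:exp}, the one-step terms of
$\cL^\circ$ and of its derivative have summable norms, uniformly on
$\Omega$. The operator $\cL\Pi_0$ is meromorphic of finite rank.

Choose $N$ so large that the right side of \eqref{e:small}, summed
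over the chains of length $N$, is less than $\frac14$. For finitely
many of these chains put $\cS_\ba=\cL_\ba(1-\Pi_\ba)$. For the others
let $\cS_\ba$ be the term of $(\cL^\circ)^N$ which belongs to $\ba$.
If the finite set is large enough, then $\sum\|\cS_\ba\|<\frac12$ on
$\Omega$. The sum $\cS=\sum\cS_\ba$ is holomorphic, and $\cL^N-\cS$ is
meromorphic of bounded rank. This proves the Fredholm property. It
also shows that
\[
\cL'(1-\cL)^{-1}
=(\cL^\circ)'\sum_{i<N}(\cL^\circ)^i\,(1-\cS)^{-1}+\mathcal K ,
\]
where $\mathcal K$ is meromorphic of bounded rank.

The first term on the right is holomorphic. It expands into a sum
$\sum_\ba\mathcal Q_\ba$ over all chains, where $\sum
n\|\mathcal Q_\ba\|$ converges uniformly on $\Omega$ and
$\cL'_\ba-\mathcal Q_\ba$ has rank at most $2n$. The nuclear norm of
an operator of rank $k$ is at most $k$ times its norm. So for large
$\Re(s)$ the series $\mathcal K=\sum(\cL'_\ba-\mathcal Q_\ba)$
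converges in the nuclear norm. H\"older spaces on an interval are
isomorphic to $\ell^\infty$ by \cite{Ci}, so they have the
approximation property, and we may take traces term by term. We obtain
\[
\Theta_\cL-\tr\mathcal K
=\sum_\ba\tr\big(\mathcal Q_\ba-\cL'_\ba(1-\Pi_\ba)\big).
\]
The operator on the right has rank at most $2n+2$. By \eqref{e:small}
the series converges uniformly on $\Omega$, as required. The proof for
$\cM$ is the same with $\Pi_0=0$.
\end{proof}

\begin{lem}\label{l:M}
The kernel of $1-\cM_0$ is spanned by $h=(h_a)$, and its range is
$\{\omega:\int\omega=0\}$. Moreover $\ord_0(1-\cM_s)=1$.
\end{lem}

\begin{proof}
We have $\cM_0h=h$ and $\int\cM_0\omega=\int\omega$. Suppose that
$\cM_0(uh)=uh$ with $u$ real, and that $u_a(\xi)$ is the maximum of
$u$. Since $u_a(\xi)$ is an average of the values $u_{a_k}(\xi)$, the
maximum is attained at $\xi$ for every ancestor of $a$. Modulo $\G$
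these points are dense, by irreducibility and \eqref{e:dist}. So $u$
is constant. The range is then determined, since the index is zero.
Finally, for every $n$,
\[
n\int\cM_0'h=-\sum_{\text{length }n}\int_{I_{a^n}}\beta_\ba\,h_{a^0}.
\]
This is negative for large $n$ by \eqref{e:compare}, and ($*$)
applies.
\end{proof}

\begin{lem}\label{l:L}
We have $L(s)=E^+(1-\cL_s)^{-1}U^+$. In particular $L(s)$ converges
for $\Re(s)\gg0$ and is meromorphic for $\Re(s)>-\delta$.
\end{lem}

\begin{proof}
Fix distinct $p,r\in\cP$, and consider the germ of an arc $[r,r']$ as
$r'\to r$. It lies in $I_{a^0}$ for exactly one state $a^0$ with first
vertex $p$ and sign $+$. If the germ lies in $I_a$, then either $a$
has pivot $r$ and sign $+$, or the germ lies in the arc of exactly one
child of $a$. The first case occurs after finitely many steps. Indeed,
only finitely many edges separate $p$ from $r$, and an endpoint of
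$I_a$ which is not the pivot of $a$ is the pivot of $b_1$.

So there is exactly one chain which starts with first vertex $p$ and
sign $+$ and ends with pivot $r$ and sign $+$. In the Neumann series
for $E^+(1-\cL_s)^{-1}U^+$ it contributes
$c_r(\one_p)=e^{-s\tau(p,r)}$.
\end{proof}

\section{The adjoint equation}\label{s4}

In this section we study the system
\begin{equation}\label{e:adj}
D(1-\cH_s)=\nu\Lambda+\mu^+E^++\mu^-E^-,\qquad DU=s\nu
\end{equation}
for $D\in\cB^*$ and row vectors $\nu=(\nu^+,\nu^-)\in\bC^{2\kappa}$,
$\mu^\pm\in\bC^\kappa$. For $s\neq0$ it says that
$D(1-\cL_s)=\mu^+E^++\mu^-E^-$. By a \emph{solution of order $k$} we
mean a family, holomorphic near $s=0$, which satisfies \eqref{e:adj}
modulo $s^k$. We allow $k=\infty$. A solution at $s=0$ is a solution
of order $1$.

\begin{lem}\label{l:test}
Let $v(s),y(s)\in\cB$ be holomorphic near $0$, with $(1-\cL_s)v=y$ and
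$E^\pm v=0$. Then $Dy=O(s^k)$ for every solution of order $k$.
\end{lem}

\begin{proof}
By \eqref{e:pole} we have $(1-\cH_s)v=y+U(\Lambda v/s)$, so
$\Lambda v/s$ is holomorphic. Modulo $s^k$ we get
$Dy=\nu\Lambda v-DU(\Lambda v/s)=0$.
\end{proof}

For a section $f$ over $I_a$, let $f^{[a]}\in\cB$ be the equivariant
family which equals $f$ at $a$ and vanishes off the orbit of $a$. Put
$D_a(f)=D(f^{[a]})$. For $\Re(s)\gg0$ we have
$\cL_sf^{[a]}=\sum_kf^{[b_k]}$. Hence, for $f^p$ independent of $s$,
\begin{equation}\label{e:three}
(1-\cL_s)\big(f^{[a]}-f^{[a^*]}\big)=f^{[a]}-f^{[a^*]}-f^{[b_1]},
\end{equation}
and this persists near $s=0$. Since $E^\pm$ vanishes on
$f^{[a]}-f^{[a^*]}$, Lemma \ref{l:test} gives $D_a=D_{a^*}+D_{b_1}$
modulo $s^k$. If we replace $a=(p,q,q')$ by $(p,q',q)$, then $a^*$ and
$b_1$ are exchanged. We conclude:

\begin{lem}\label{l:add}
For a solution of order $k$ the following hold modulo $s^k$. The
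functional $D_a$ depends only on the arc $I=I_a$, and we write it
$D_I$. It is additive when $I$ is divided into two arcs by the
adjacent triangle. In particular $DU^+=DU^-$.
\end{lem}

Let $\Psi$ be the space of functions $\psi$ on $\cP$ such that
$\psi\circ\gamma-\psi$ is constant for each $\gamma\in\G$. These
constants form a homomorphism $\G\to\bC$ which vanishes on parabolic
elements, and every such homomorphism occurs. Hence
$\dim\Psi=2g+\kappa$. To $\psi\in\Psi$ we attach the invariant
function on states
\[
\varphi_a=\psi(q)-\psi(p).
\]

\begin{prop}\label{p:zero}
The solutions at $s=0$ correspond bijectively to the triples
$(\psi,F,\nu)\in(\Psi/\bC)\times\cC^*\times\bC^{2\kappa}$ which
satisfy
\begin{equation}\label{e:F}
F(\omega-\cM_0\omega)=\int\varphi\,\cM_0\omega-\nu\Lambda\omega
\qquad\text{for all }\omega\in\cC .
\end{equation}
The correspondence is given by
\begin{equation}\label{e:DF}
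D_a(f)=\ep_a\big(\psi(q')-\psi(q)\big)f(q')-F_a(df).
\end{equation}
The space of solutions has dimension $2g+3\kappa-1$.
\end{prop}

\begin{proof}
Take a solution at $s=0$. By Lemma \ref{l:add}, the sum of $D_I(1)$
over the two arcs of an edge equals the sum over the three arcs cut
off by an adjacent triangle. So all these sums have one common value
$M$. Summation modulo $\G$ gives $3|\chi|M=2|\chi|M$, so $M=0$. Hence
$D_{[q,r]}(1)=\psi(r)-\psi(q)$ for some $\psi\in\Psi$, and
\eqref{e:DF} defines a functional $F$.

Now let $D$ be any functional of the form \eqref{e:DF}. Then $DU=0$,
because $\psi$ is $\G_p$-invariant and the sum over the neighbours of
$p$ telescopes. Let $f$ be a function on $I_a$ with $f(q)=0$, and let
$n\to\infty$ through multiples of $n_q$. By \eqref{e:exp}, the sums
$\sum_{k\leq n}f^{[b_k]}$ converge to $\cH_0f^{[a]}$ modulo the range
of $U$, since the logarithmically divergent term lies in that range.
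So $D\cH_0f^{[a]}=\lim\sum_{k\leq n}D_{b_k}(f)$. The numbers
$\varphi_{b_k}=\psi(r_k)-\psi(q)$ are periodic in $k$, and
$f(r_k)\to0$. Summation by parts gives
\begin{align*}
D\cH_0f^{[a]}
&=\lim\sum_{k\leq n}\Big(-\ep_a(\varphi_{b_{k+1}}-\varphi_{b_k})
f(r_{k+1})-F_{b_k}(df)\Big)\\
&=\ep_a\varphi_{b_1}f(q')
-\sum_{k\geq1}\Big(\varphi_{b_k}\int_{I_{b_k}}df+F_{b_k}(df)\Big).
\end{align*}
The first term is the first term of \eqref{e:DF}. Therefore
\eqref{e:F} holds if and only if the functional
$\Xi=D(1-\cH_0)-\nu\Lambda$ annihilates all families which vanish at
the pivots. In particular \eqref{e:F} holds for every solution.

Conversely, assume \eqref{e:F}. Then $\Xi f=\sum_a\Xi_af_a(q)$ for
some constants $\Xi_a$. By \eqref{e:three} with $f=\one_p$,
\[
(1-\cH_0)(1^{[a]}-1^{[a^*]})\equiv1^{[a]}-1^{[a^*]}-1^{[b_1]}
\]
modulo the range of $U$. The functional $D$ annihilates the right
side, and $\Lambda$ annihilates constants, so $\Xi_a=\Xi_{a^*}$. The
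states $a,a^*,a^{**},\dots$ represent all orbits with pivot in $\G q$
and sign $\ep_a$. Hence $\Xi=\mu^+E^++\mu^-E^-$ for unique $\mu^\pm$.

By Lemma \ref{l:M}, equation \eqref{e:F} has a solution $F$ if and
only if $\int\varphi h=\nu\Lambda h$, and then $F$ is unique up to a
multiple of $\int$. Since $h>0$ we have $\Lambda h\neq0$, so this is
one nontrivial linear condition. The dimension is
$(2g+\kappa-1)+2\kappa-1+1$.
\end{proof}

Some solutions exist for all $s$. If $\psi$ is $\G$-invariant, we
regard it as a row vector in $\bC^\kappa$ and put
\[
(J_\psi)_{[q,r]}(f)=\psi(r)c_r(f)-\psi(q)c_q(f).
\]
For $\Re(s)\gg0$ we have $c_{r_k}(f)\to0$ by \eqref{e:exp}. The sums
over the children then telescope, and we get
$J_\psi(1-\cL_s)=\psi E^--\psi E^+$ and $J_\psi U=0$. By continuation
$J_\psi$ solves \eqref{e:adj} for all $s$ near $0$, with
\begin{equation}\label{e:triv}
\nu=0,\qquad\mu^+=-\psi,\qquad\mu^-=\psi .
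\end{equation}
We call these solutions \emph{trivial}. At $s=0$ the triple of
$J_\psi$ is $(\psi,F,0)$ with $F_a=-\psi(q)\int_{I_a}$.

\section{Variance of winding cocycles and the order at zero}\label{s5}

In this section we prove Theorem \ref{t:order}. We first find the
obstruction to extending a solution at $s=0$ to order two. For
$\psi\in\Psi$, let $\varphi G\in\cB$ be the family of functions
$\varphi_aG_a$.

\begin{lem}\label{l:obs}
Every solution of order $2$ satisfies $D(0)(\varphi G)=0$ for all
$\psi\in\Psi$.
\end{lem}

\begin{proof}
Define an equivariant family by
\[
v_a=\ep_a\Big(\big(\psi(o)-\psi(q)\big)\one_o
-\big(\psi(p)-\psi(q)\big)\one_p\Big).
\]
For a fixed pivot $q$ and a fixed sign, $(p,o)$ runs through the pairs
of consecutive neighbours of $q$. The function
$r\mapsto(\psi(r)-\psi(q))e^{-s\tau(q,r)}$ is $\G_q$-invariant, so the
sums which define $E^\pm v$ telescope to zero. For the parent $a_k$,
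the vertices $p,q,o$ are $w_{k+1},p,w_{k+2}$. For $\Re(s)\gg0$ we have
$\one_{w_k}\to0$ on $I_a$, so the sum over the parents telescopes to
$(\cL_sv)_a=\ep_a(\psi(o)-\psi(p))\one_o$. Hence
\[
\big((1-\cL_s)v\big)_a=\ep_a\varphi_a(\one_p-\one_o).
\]
In our trivialization the right side is
$\ep_a\varphi_a(1-e^{-s\beta_{p,o}})=s\,\varphi_aG_a+O(s^2)$. Now
apply Lemma \ref{l:test}.
\end{proof}

\begin{lem}\label{l:id}
For every $\psi\in\Psi$,
\[
\sum_a\varphi_a\big(\psi(q')-\psi(q)\big)\beta_{p,o}(q')
=-\frac12\int\varphi^2h .
\]
\end{lem}

\begin{proof}
We have $\int_{I_a}h_a=\beta_{p,o}(q')-\beta_{p,o}(q)$. By
\eqref{e:cocycle}, the difference of the two sides is
\begin{multline*}
\sum_a\varphi_a\Big(\psi(q')-\frac{\psi(p)+\psi(q)}2\Big)
\big(\tau(o,q')-\tau(p,q')\big)\\
+\frac12\sum_a\varphi_a^2\big(\tau(p,q)-\tau(o,q)\big).
\end{multline*}
The terms with $\tau(o,q')$ change sign when $p$ and $q$ are
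exchanged, so they cancel. In the terms with $\tau(p,q)$ we take
$(p,q',q)$ as the new summation variable, and in those with
$\tau(o,q)$ we take $(q,p,o)$. Then every remaining term contains
$\tau(p,q')$. With $A=\psi(q)-\psi(p)$ and $B=\psi(q')-\psi(q)$, its
coefficient is
\[
-A\Big(B+\frac A2\Big)+\frac{(A+B)^2}2-\frac{A^2}2=\frac{B^2-A^2}2 .
\]
This changes sign when $p$ and $q'$ are exchanged.
\end{proof}

\begin{prop}\label{p:var}
A solution at $s=0$ which has $\nu=0$ and satisfies $D(\varphi G)=0$
for all $\psi\in\Psi$ is trivial.
\end{prop}

\begin{proof}
At $s=0$ all the data are real, so we may assume that the solution is
real. We use its own function $\psi$. Since $\nu=0$, equation
\eqref{e:F} with $\omega=h$ gives $\int\varphi h=0$. By Lemma
\ref{l:M} there is a real $\omega$ with
$\omega-\cM_0\omega=\varphi h$. Write $\cM_0\omega=uh$, so that
$\omega=(\varphi+u)h$. By \eqref{e:F} we have
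$F(\varphi h)=\int\varphi uh$. Then \eqref{e:DF} and Lemma \ref{l:id}
give
\[
D(\varphi G)=-\frac12\int(\varphi^2+2\varphi u)\,h .
\]
On the other hand,
\begin{align*}
\sum_a\sum_{k\geq1}\int_{I_{b_k}}(\varphi_a+u_a-u_{b_k})^2h_a
&=\int(\varphi+u)^2h-2\int u\,\cM_0\omega+\int u^2\cM_0h\\
&=\int(\varphi^2+2\varphi u)\,h .
\end{align*}
So $D(\varphi G)=0$ forces $\varphi_a+u_a=u_b$ on $I_b$ for every
child $b$ of every state $a$.

Let $\ba$ be a closed chain with $a^n=\gamma a^0$, and let $p$ be the
first vertex of $a^0$. Adding these equalities at the fixed point
$\xi_\ba$, we get
\[
\psi(\gamma p)-\psi(p)=\sum_{i<n}\varphi_{a^i}
=u_{a^n}(\xi_\ba)-u_{a^0}(\xi_\ba)=0 .
\]
Hence $\psi$ is invariant under all hyperbolic elements, and so under
$\G$. The solution $D-J_\psi$ has a triple of the form $(0,F,0)$. By
Lemma \ref{l:M} this $F$ is a multiple of $\int$, so $D-J_\psi$ is the
trivial solution attached to a constant function.
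\end{proof}

\begin{rem}\em
The function $\varphi$ records the winding of a geodesic with respect
to the cohomology class of $\psi$. The sum of squares above is its
asymptotic variance for the measure $h$, written in Gordin's
martingale form \cite{Go}.
\end{rem}

We now introduce the bordered operator on
$\cB\oplus\bC^{2\kappa}\oplus\bC^\kappa$,
\[
\cA(s)=\begin{pmatrix}1-\cH_s&-U&-U^+\\-\Lambda&s&0\\-E^+&0&0
\end{pmatrix}.
\]
It is holomorphic near $0$, and it is Fredholm of index zero by
Proposition \ref{p:cont}. The equation $(D,\nu,\mu^+)\cA(s)=0$ is the
system \eqref{e:adj} together with $\mu^-=0$ and $DU^+=0$. At $s=0$
the last condition follows from \eqref{e:adj}. By \eqref{e:triv},
$\mu^-$ takes every value on the space of solutions. So Proposition
\ref{p:zero} shows that the left kernel of $\cA(0)$ has dimension
$2g+2\kappa-1$.

Suppose that $(D,\nu,\mu^+)\cA(s)=O(s^2)$. Then $DU^+=O(s^2)$, and
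$DU^-=O(s^2)$ by Lemma \ref{l:add}. Since $DU=s\nu+O(s^2)$, we get
$\nu(0)=0$. By Lemma \ref{l:obs} and Proposition \ref{p:var}, the
value of the solution at $s=0$ is trivial. As $\mu^-=0$, it vanishes
by \eqref{e:triv}. The criterion ($*$) now gives the following.

\begin{prop}\label{p:A}
The inverse $\cA(s)^{-1}$ exists for small $s\neq0$ and has at most a
simple pole at $0$. We have $\ord_0\cA=2g+2\kappa-1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:order}]
The extensions were obtained in Proposition \ref{p:cont} and Lemma
\ref{l:L}. We apply Gaussian elimination to $\cA(s)$, first with the
block $s$ and then with the resulting block $1-\cL_s$. This writes
$\cA(s)$ as the product of unipotent triangular factors, which have
order zero, and the diagonal operator with blocks $1-\cL_s$,
$s\,\mathrm{Id}_{2\kappa}$ and $-L(s)$. Hence $\det L\not\equiv0$ and
\[
\ord_0(1-\cL_s)+2\kappa+\ord_0\det L=2g+2\kappa-1 .
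\]
By Proposition \ref{p:cont} and Lemma \ref{l:M},
$\ord_0R=\ord_0(1-\cL_s)-1$.
\end{proof}

\section{The Poincar\'e series at zero}\label{s6}

In this section we prove Theorem \ref{t:value}. Fix a row vector
$m\in\bC^\kappa$, and write $m_r=m_{[r]}$ for $r\in\cP$. Put
\[
(D,\nu,\mu^+)=(0,0,-m)\,\cA(s)^{-1}.
\]
This solves \eqref{e:adj} with $\mu^-=0$ and $DU^+=m$. By Lemma
\ref{l:L},
\begin{equation}\label{e:mu}
\mu^+=m\,L(s)^{-1}.
\end{equation}
By Proposition \ref{p:A}, $s$ times this family is a solution of
infinite order. Lemma \ref{l:add} gives $s\nu=(m,m)$. So the residue
$D_{-1}$ of $D$ is a solution at $s=0$ with $\nu=(m,m)$, and it
annihilates every $\varphi G$ by Lemma \ref{l:obs}. We first identify
$D_{-1}$, and then compute the total mass of $D$ in two ways.

\medskip
\textbf{The residue:} \ For all $s$ we define
\[
J'_{[q,r]}(f)=\tfrac12\big(m_r\,c'_{r,q}(f)-m_q\,c'_{q,r}(f)\big).
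\]
At $s=0$ this has the form \eqref{e:DF} with $\psi=0$. By Lemma
\ref{l:cusp} and $\G_q$-invariance, $c'_{r_k}(f)=O(k^{-2})$. So the
sum over the children telescopes, and
$J'_a-\sum_kJ'_{b_k}=-\frac12\ep_am_qc'_q$. This is \eqref{e:F} with
$\nu=(m,m)$. Thus $J'(0)$ is a solution at $s=0$ with the same $\nu$
as $D_{-1}$.

For $r\neq p,o$ we have $\beta_{p,o}=\beta_{r,o}-\beta_{r,p}$, and
Lemma \ref{l:cusp} gives $c'_r(\beta_{p,o})=2(x_r(p)-x_r(o))$. Hence,
for $\psi\in\Psi$,
\[
J'(0)(\varphi G)=\sum_a\varphi_am_{q'}\big(x_{q'}(p)-x_{q'}(o)\big)
-\sum_a\varphi_am_q\big(x_q(p)-x_q(o)\big).
\]
We symmetrize the first sum in $p,q$. We index the second sum by the
triangle $(q,p,o)$ and symmetrize it in $p,o$. Both sums then become
\[
-\frac12\sum_{(r,y,z)}m_r\big(\psi(z)-\psi(y)\big)
\big(x_r(z)-x_r(y)\big),
\]
where $(r,y,z)$ runs over the ordered triangles modulo $\G$. So
$J'(0)(\varphi G)=0$. Proposition \ref{p:var} now gives
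\begin{equation}\label{e:res}
D_{-1}=J'(0)+J_\psi(0)
\end{equation}
for some $\G$-invariant $\psi$. Therefore $D^\flat=D-(J'+J_\psi)/s$ is
holomorphic at $s=0$.

\medskip
\textbf{Summation over the triangles:} \ Choose a holomorphic family
$f$ of sections over the whole of $\bS$ with $f=1$ at $s=0$. For
example, glue $\one_{p_1}$ and $\one_{p_2}$ by a partition of unity.
By Lemma \ref{l:add},
\[
M(s)=D_{[q,r]}(f)+D_{[r,q]}(f)
\]
does not depend on the edge $qr$, and it equals the sum of $D_I(f)$
over the three arcs cut off by any triangle. The contributions of $J'$
and $J_\psi$ to the two arcs of an edge cancel. So $M(s)$ is
holomorphic at $0$, and $M(0)=D^\flat_{[q,r]}(1)+D^\flat_{[r,q]}(1)$,
with $D^\flat$ evaluated at $s=0$.

Let $q_1,q_2,q_3$ be the vertices of a triangle in positive order,
with indices modulo $3$. Let
$\lambda_i=x_{q_i}(q_{i-1})-x_{q_i}(q_{i+1})>0$ be the width of the
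corner at $q_i$. The sum of $J_\psi$ over the three arcs is zero. By
\eqref{e:origin}, the sum of $J'$ is
$-s\sum_im_{q_i}\lambda_ic_{q_i}$. Hence at $s=0$
\[
\sum_{i=1}^3D^\flat_{[q_i,q_{i+1}]}(1)
=M(0)+\sum_{i=1}^3m_{q_i}\lambda_i .
\]
We sum this over the triangles modulo $\G$. The widths of the corners
at each cusp add up to $1$, so $3|\chi|M(0)=2|\chi|M(0)+\sum_jm_j$.
That is,
\begin{equation}\label{e:mass}
M(0)=-\frac1\chi\sum_{j=1}^\kappa m_j .
\end{equation}

\medskip
\textbf{Summation around a cusp:} \ Fix $q\in\cP$ with $[q]=j$, and a
triangle with vertices $q,y,z$ in positive order. The states
$a=(z,q,y)$ and $a'=(y,q,z)$ have the arcs $[q,y]$ and $[z,q]$, and
the signs $+$ and $-$. We apply $D(1-\cL_s)=\mu^+E^+$ to $f^{[a]}$ and
$f^{[a']}$. The arcs of the children of $a$ and $a'$, together with
$[y,z]$, are exactly the arcs between consecutive neighbours of $q$.
Hence
\begin{equation}\label{e:around}
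M(s)=\mu^+_j\,c_q(f)+\sum_ID_I(\Sigma f),
\end{equation}
where $I$ runs over these arcs modulo $\G_q$. Here $\Sigma f$ is the
section for which $(\Sigma f)^q(x)$ is the continuation in $s$ of the
periodic function $\sum_{l\in\mathbb Z}f^q(x+l)$.

Write the expansion \eqref{e:exp} of $f^q$ with coefficients $c$ and
$c'$. Since $f=1$ at $s=0$, we have $c=1+O(s)$ and $c'=O(s)$, and the
remainder in $f^q$ is $O_{1+\alpha}(|s|\,|x|^{-1-\alpha/2})$ by the
Schwarz lemma. For $0\leq x\leq1$ we get, in the $C^{1+\alpha}$ norm,
\begin{multline*}
(\Sigma f)^q(x)=\sum_{|l|\leq2}f^q(x+l)
+c\,\big(\zeta(2s,3+x)+\zeta(2s,3-x)\big)\\
+c'\big(\zeta(2s+1,3+x)-\zeta(2s+1,3-x)\big)+O(s).
\end{multline*}
The poles in the second line cancel, and $\zeta(0,x)=\frac12-x$. So
$(\Sigma f)^q=sf_1+O(s^2)$ with a periodic $C^{1+\alpha}$ function
$f_1$. By \eqref{e:res}, the sum of $D_{-1}$ over the arcs $I$
telescopes to zero on $f_1$. Thus the last term of \eqref{e:around} is
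$O(s)$, and $\mu_j^+=M(0)+O(s)$. With \eqref{e:mu} and \eqref{e:mass}
this reads
\[
\big(m\,L(s)^{-1}\big)_j=-\frac1\chi\sum_{i=1}^\kappa m_i+O(s).
\]
Since $m$ and $j$ are arbitrary, Theorem \ref{t:value} is proved.

\section{Cusp contributions to the order of the Ruelle zeta function}
\label{s7}

It remains to prove Theorem \ref{t:ruelle}. Let
$V=\{m\in\mathbb R^\kappa:\sum m_j=0\}$. By Theorem \ref{t:value}, the
matrix $L^{-1}(0)$ vanishes on $V$ and has the eigenvalue
$\kappa/|\chi|$ on $V^\perp$. Therefore
\[
\det L(s)^{-1}=\frac\kappa{|\chi|}\,
\det\big((L^{-1})'(0)|_V\big)\,s^{\kappa-1}+O(s^\kappa),
\]
where the restriction is that of a quadratic form, and the determinant
on the right is $1$ if $\kappa=1$. By Theorem \ref{t:order} we have
$\ord_0R=2g-2+\ord_0\det L^{-1}$. This proves all assertions except
the last one.

For the last assertion we take the hyperbolic surfaces of the
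congruence groups $\G(3)$ and $\G_0(6)$. Both are spheres with four
cusps. Put $\Phi(s)=\zeta(2s-1)/\zeta(2s)$, so that $\Phi(0)=\frac16$.

For $\G(3)$, the geodesics issuing from $\infty$ end at the reduced
fractions $k/c$, with $k$ taken modulo $3c$, and they have sojourn
time $2\log(3c)$. They return to the same cusp if $3$ divides $c$.
Otherwise they are equally distributed among the other three cusps.
The same holds at every cusp, because $\G(3)$ is normal in the modular
group. Summing the Euler totient series, we find that $L(s)$ acts on
$V^\perp$ and on $V$ by the scalars
\[
3^{1-2s}\Phi(s)\qquad\text{and}\qquad
3^{1-2s}\Phi(s)\,\frac{9-9^s}{3(9^s-1)} .
\]
So $\det L$ has a pole of order $3$ at $0$, and $\ord_0R=1$.

For $\G_0(6)$, the scattering matrix computed in \cite[Chapter
11]{He} gives $L(s)=\Phi(s)\,N_2(s)\otimes N_3(s)$, where
\[
N_p(s)=\frac1{p^{2s}-1}
\begin{pmatrix}p-1&p^s-p^{1-s}\\p^s-p^{1-s}&p-1\end{pmatrix}.
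\]
The eigenvalues of $N_p(s)$ are $(1+p^{1-s})/(1+p^s)$ and
$(p^{1-s}-1)/(p^s-1)$. So $\det L$ has a pole of order $4$ at $0$, and
$\ord_0R=2$. This completes the proof of Theorem \ref{t:ruelle}.

\begin{rem}\em
In both examples the eigenvalue of $L(s)$ on $V^\perp$ equals
$\frac12=|\chi|/\kappa$ at $s=0$, and the other eigenvalues have poles
there, as Theorem \ref{t:value} requires.
\end{rem}

\end{document}
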